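\documentclass[reqno,twoside,a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem 1.1a}
\newtheorem*{thmb}{Theorem 1.1b}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
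\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\as}{{\gamma_\infty}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Lnorm}[1]{\Bigl\|#1\Bigr\|_{L^2(\Omega)}}
\newcommand{\SCP}[2]{{\rm(SCP)}_{(#1,#2)}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The sharp stochastic Datko-Pazy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the orbits of a strongly continuous semigroup on a Banach space $E$ satisfy $\norm{T(\cdot)x}_{\ga(\RR_+,E)}\le M\norm{x}$. Haak, van Neerven and Veraar showed that they remain $\ga$-radonifying after multiplication by $e^{\eps t}$ for some $\eps>0$. We prove that every $\eps<\Gamma(1+p/2)^{2/p}/(2M^2)$ is admissible, where $p$ is the supremum of the Rademacher types of $E$, and that this range is optimal for each $p\in[1,2]$. For general Banach spaces the threshold is $\pi/(8M^2)$. The result is a special case of a sharp inequality for arbitrary weights. We also show that cotype $2$ is the exact condition for deducing uniform exponential stability, and for extending the theorem to evolution families.

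\bigskip
\noindent{\bf Subject classifications:} Primary: 47D06, Secondary: 46B07, 46B09, 60H15.

\smallskip
\noindent{\bf Key words:} Datko-Pazy theorem, $\ga$-radonifying operators, $R$-boundedness, type and cotype, invariant measures, sharp constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $(T(t))_{t\ge0}$ be a strongly continuous semigroup, with generator $A$, on a real or complex Banach space $E\ne\{0\}$. By the theorem of Datko \cite{Datko} and Pazy \cite{Pazy}, an estimate $\norm{T(\cdot)x}_{L^2(\RR_+,E)}\le M\norm{x}$ forces the growth bound $\om_0(T)$ to be negative. More precisely, it gives $\om_0(T)\le-1/(2M^2)$ (see \cite[Section 3.1]{Nbook}). Scalar semigroups show that this is optimal, so the geometry of $E$ plays no role.

Haak, van Neerven and Veraar \cite{HNV} found a stochastic counterpart, in which $L^2(\RR_+,E)$ is replaced by the space $\ga(\RR_+,E)$ of functions that represent $\ga$-radonifying operators (cf.\ Section~\ref{sec:2}). They showed that if
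\begin{equation}\label{eq:M}
\norm{T(\cdot)x}_{\ga(\RR_+,E)}\le M\norm{x},\qquad x\in E,
\end{equation}
then for some $\eps>0$ all functions $t\mapsto e^{\eps t}T(t)x$ lie in $\ga(\RR_+,E)$. Their resolvent estimate allows $\eps<c/M^2$ with an unspecified universal constant $c$.

In this note we determine the optimal range of $\eps$. Unlike its deterministic counterpart, it depends on the geometry of $E$. Put
\[
p(E):=\sup\{p\in[1,2]:\ E\text{ has type }p\},\qquad \ka_p:=\Gamma(1+p/2)^{1/p}\quad(p>0).
\]
Thus $\ka_p$ is the $L^p$-norm of a standard complex Gaussian variable. It increases strictly with $p$, and $\ka_1^2=\pi/4$, $\ka_2=1$.

\begin{thma}[Sharp stochastic Datko-Pazy theorem, first version]
If \eqref{eq:M} holds, then $t\mapsto e^{\eps t}T(t)x$ belongs to $\ga(\RR_+,E)$ for all $x\in E$ and all
\[
\eps<\eps_*:=\frac{\ka_{p(E)}^2}{2M^2}.
\]
Conversely, for every Banach space $X\neq\{0\}$ and every $M>0$ there is a semigroup satisfying \eqref{eq:M} on a closed subspace $E$ of $L^2(0,1;X)$, with $p(E)=p(X)$, for which the conclusion fails at $\eps=\eps_*$.
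\end{thma}

The Hilbert space threshold $1/(2M^2)$ therefore persists on all spaces of type $2$, while the best threshold valid on all Banach spaces is $\pi/(8M^2)$. The constants are the same for real and complex scalars.

For the probabilistic formulation let $E$ be real, let $W_H$ be a cylindrical Brownian motion over a separable Hilbert space $H$, and for $B\in\cB(H,E)$ consider
\[
\SCP{A}{B}\qquad\qquad dU(t)=AU(t)\,dt+B\,dW_H(t),\qquad U(0)=0.
\]
When $H=\RR$ and $B1=x$ we denote the solution, if it exists, by $U_x$.

\begin{thmb}[Sharp stochastic Datko-Pazy theorem, second version]
Assume that $U_x$ exists for all $x\in E$, and that for some $\eps>0$ and a single $t\in(0,\infty]$,
\begin{equation}\label{eq:finite}
\sup_{\norm{x}\le1}\EE\norm{U_x(t)}^2<\ka_{p(E)}^2\,\frac{1-e^{-2\eps t}}{2\eps},
\end{equation}
where $t=\infty$ stands for the limit. Then $\SCP{A+\eps}{B}$ has an invariant measure whenever $\SCP{A}{B}$ has a solution. For all values of $p(E)$, $\eps$ and $t$ this becomes false, already for rank one operators $B$, if equality is allowed in \eqref{eq:finite}.
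\end{thmb}

In particular, on any Banach space it is enough that the left-hand side of \eqref{eq:finite} be smaller than $\pi t/4$ at one finite time.

Both theorems come from an inequality for arbitrary weights. Let $s_R(A)$ be the infimum of all $\om\in\RR$ such that the resolvent of $A$ exists and is $R$-bounded on $\{\Re\la>\om\}$. For measurable $w:\RR_+\to[0,\infty)$ put
\[
M_w(T):=\sup_{\norm{x}\le1}\norm{w(\cdot)T(\cdot)x}_{\as(\RR_+,E)}\in[0,\infty].
\]
Here $\as$ is the almost summing norm, which extends the $\ga$-norm to a larger space. By the closed graph theorem, $M_w(T)$ is finite as soon as every weighted orbit lies in $\as(\RR_+,E)$.

\setcounter{theorem}{1}
\begin{theorem}\label{thm:weight}
Let $w:\RR_+\to[0,\infty)$ be measurable.
\begin{enumerate}
\item Every strongly continuous semigroup on $E$ with $s_R(A)>-\infty$ satisfies
\begin{equation}\label{eq:main}
\ka_{p(E)}\Bigl(\int_0^\infty w(t)^2e^{2s_R(A)t}\,dt\Bigr)^{1/2}\le M_w(T).
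\end{equation}
\item Let $X\neq\{0\}$ be a Banach space and let $\om\in\RR$ satisfy $0<\norm{we^{\om\cdot}}_{2}<\infty$. There is a strongly continuous semigroup on a closed subspace $E$ of $L^2(0,1;X)$, with $p(E)=p(X)$, such that $s_R(A)=\om_0(T)=\om$, all weighted orbits lie in $\ga(\RR_+,E)$, and equality holds in \eqref{eq:main}.
\end{enumerate}
\end{theorem}

This also weakens the hypothesis of \cite{HNV}. The finiteness of $M_w(T)$ forces $s_R(A)<0$ precisely when $w\notin L^2(\RR_+)$. For instance, the conclusion of \cite{HNV} already follows if all functions $(1+t)^{-1/2}T(t)x$ are almost summing (Remark~\ref{rem:weights}).

Next we ask whether \eqref{eq:M} implies $\om_0(T)<0$. Van Gaans and van Neerven \cite{GN} used a semigroup of Arendt \cite{Arendt} on $L^2\cap L^q$ to show that invariant measures can exist without uniform exponential stability. The following result identifies the obstruction. It also decides when the stochastic theorem extends to evolution families, as the deterministic one does \cite{Datko2}. Evolution families $(S(t,s))_{t\ge s\ge0}$ are understood to be strongly continuous and exponentially bounded.

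\begin{theorem}\label{thm:cotype}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has cotype $2$.
\item Every strongly continuous semigroup which satisfies \eqref{eq:M} on a closed subspace $E$ of $L^2(0,1;X)$ is uniformly exponentially stable.
\item Whenever an evolution family on $X$ satisfies $\norm{S(\cdot,s)x}_{\ga((s,\infty),X)}\le M\norm{x}$ for all $s\ge0$ and $x\in X$, there is an $\eps>0$ such that $e^{\eps\cdot}S(\cdot,s)x\in\ga((s,\infty),X)$ for all $s\ge0$ and $x\in X$.
\end{enumerate}
\end{theorem}

On $L^q(0,1)$ itself, $1\le q<\infty$, condition \eqref{eq:M} implies uniform exponential stability if and only if $q\le2$ (Example~\ref{ex:Lq}).

The link between $\ga$-radonifying orbits and $R$-bounded resolvents is due to van Neerven and Weis \cite{NW2}, and the use of Hilbert sequences of modulated functions comes from \cite{HNV}. We apply these ideas to high powers of averages of the semigroup. Type constants then disappear on taking $n$-th roots, and only the moments of products of Gaussian variables survive. Later work on related questions concerns the decay of smooth orbits under $R$-boundedness assumptions \cite{N09,RV} and polynomial versions of the deterministic theorem \cite{PSV}.

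\section{Gaussian sums and Rademacher type}\label{sec:2}

We follow the conventions of \cite{HNVW}, where the standard facts used below can be found. Let $(g_k)$ be independent standard Gaussian variables over the scalar field $\KK$ of $E$, with $\EE|g_k|^2=1$. The letters $\ga_k$ denote independent standard \emph{complex} Gaussian variables, and $r_k$ independent variables that are uniform on the unit circle. We abbreviate the norm of $L^2(\Om,E)$ by $\norm{\cdot}_{L^2(\Om)}$.

For an operator $R$ from a Hilbert space $\cH$ to $E$, let $\norm{R}_{\as(\cH,E)}$ be the supremum of $\norm{\sum_k g_kRh_k}_{L^2(\Om)}$ over all finite orthonormal systems $(h_k)$. The operators for which it is finite form the ideal $\as(\cH,E)$, and $\ga(\cH,E)$ is the closure in it of the finite rank operators. A weakly square integrable function is identified with its integral operator. This defines $\ga(J,E)$ for an interval $J$, the space $\ga(J,H,E)$ of $\cB(H,E)$-valued functions, and their $\as$-versions. The $\ga$-norm of an $E$-valued function is the $L^2(\Om)$-norm of its integral with respect to a standard $\KK$-valued Brownian motion. If $w$ is locally square integrable, an estimate $\norm{wT(\cdot)x}_{\ga(\RR_+,E)}\le M\norm x$ extends from a dense subspace to all of $E$.

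We shall use the following form of the ideal property \cite[Proposition 2.1]{HNV}. If $h_1,\dots,h_N\in\cH$ satisfy $\norm{\sum_k a_kh_k}\le C(\sum_k|a_k|^2)^{1/2}$ for all $a_k\in\KK$, then
\begin{equation}\label{eq:hilbert}
\Lnorm{\sum_k g_kRh_k}\le C\norm{R}_{\as(\cH,E)}.
\end{equation}

If $E$ is complex we put $E_\CC=E$. If $E$ is real, $E_\CC$ is its complexification, normed by
\begin{equation}\label{eq:complexification}
\norm{z}^2=\frac1\pi\int_0^{2\pi}\norm{\Re(e^{i\theta}z)}^2\,d\theta .
\end{equation}
It has the same types as $E$. All spectral notions refer to $E_\CC$. The $R$-bound $\cR(\mathcal T)$ of a set $\mathcal T\subseteq\cB(E_\CC)$ is the least $C$ such that
\[
\Lnorm{\sum_k r_kT_kx_k}\le C\Lnorm{\sum_k r_kx_k}
\]
for all finite sequences of $T_k\in\mathcal T$ and $x_k\in E_\CC$. It suffices to test this with distinct $T_k$. The $R$-bound is subadditive for sums and unions, submultiplicative for products, and unchanged on passing to the closed absolutely convex hull.

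The first lemma is a standard consequence of type, dual to the comparison between Gaussian and Rademacher sums in \cite{MP}. We need its constant to be independent of the law of $\xi_1$, so we give the proof.

\begin{lemma}\label{lem:type}
Let $0<\al<p(E)$. There is a constant $C$ such that for all $x_1,\dots,x_N\in E_\CC$ and all independent, identically distributed, square integrable $\xi_k\ge0$, independent of $(r_k)$,
\[
(\EE\,\xi_1^\al)^{1/\al}\Lnorm{\sum_k r_kx_k}\le C\Lnorm{\sum_k r_k\xi_kx_k}.
\]
\end{lemma}

\begin{proof}
Choose $p\in[1,2]$ with $p>\al$ such that $E$ has type $p$, and let $\tau$ be the type $p$ constant of $L^2(\Om,E_\CC)$. Let $t>0$ be such that $\beta:=\PP(\xi_1>t)>0$, and put $m=\lceil1/\beta\rceil\le2/\beta$. Let $(\nu_k)$ be independent, uniform on $\{1,\dots,m\}$ and independent of $(r_k)$, and put $Y_j=\sum_k r_k\one_{\{\nu_k=j\}}x_k$. The $Y_j$ are identically distributed, and every combination of them with unimodular coefficients has the law of $\sum_k r_kx_k$. Hence
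\[
\Lnorm{\sum_k r_kx_k}\le\tau m^{1/p}\norm{Y_1}_{L^2(\Om)}.
\]
The variable $t\one_{\{\nu_k=1\}}$ is stochastically dominated by $\xi_k$. By coupling and the contraction principle, $t\norm{Y_1}_{L^2(\Om)}\le\norm{\sum_k r_k\xi_kx_k}_{L^2(\Om)}$. Thus
\[
\sup_{t>0}\ t\,\PP(\xi_1>t)^{1/p}\Lnorm{\sum_k r_kx_k}\le2\tau\Lnorm{\sum_k r_k\xi_kx_k}.
\]
On a probability space weak $L^p$ embeds in $L^\al$, and the lemma follows.
\end{proof}

Let $\Theta:E\to\as(L^2(\RR_+),E)$ be a bounded operator. For $h\in L^2(\RR_+)$ define $\Theta_h\in\cB(E)$ by $\Theta_hx=(\Theta x)h$. In the real case we extend this complex linearly in both $h$ and $x$.

\begin{proposition}\label{prop:powers}
Let $h\in C_c^\infty(0,\infty)$ be real-valued with $\norm{h}_2=1$. For $s\in\RR$ put $h_s(t)=h(t)e^{-ist}$ and $F(s)=\Theta_{h_s}\in\cB(E_\CC)$. Given $0<\al<p(E)$ and $\eta>0$, there are $C,D>0$ such that for all $u\in\RR$ and $n\ge1$,
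\[
\cR\bigl(\{F(s)^n:\ s\in u+D\ZZ\}\bigr)\le C\Bigl(\frac{(1+\eta)\norm{\Theta}}{\ka_\al}\Bigr)^n.
\]
\end{proposition}

\begin{proof}
Write $M'=(1+\eta)\norm{\Theta}$. The inner product of $h_s$ and $h_{s'}$ is $O(|s-s'|^{-2})$. By Schur's test for the Gram matrix we can choose $D$ so large that
\begin{equation}\label{eq:gram}
\Bigl\|\sum_{s\in\Sigma}a_sh_s\Bigr\|_2\le(1+\eta)\Bigl(\sum_{s\in\Sigma}|a_s|^2\Bigr)^{1/2}
\end{equation}
for all finite $D$-separated sets $\Sigma\subseteq\RR$.

Let $s_1,\dots,s_N$ be distinct points of $u+D\ZZ$, either all in $[D,\infty)$ or all in $(-\infty,-D]$. Put $\iota=0$ if $\KK=\CC$ and $\iota=1$ if $\KK=\RR$. We claim that
\begin{equation}\label{eq:onevector}
\Lnorm{\sum_k\bigl(\ga_kF(s_k)+\iota\,\overline{\ga_k}F(-s_k)\bigr)x}\le M'\norm{x},\qquad x\in E_\CC.
\end{equation}
For $\KK=\CC$ this follows from \eqref{eq:hilbert} and \eqref{eq:gram}. For $\KK=\RR$ write $\ga_k=(g_k+ig_k')/\sqrt2$. Then
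\[
\ga_kh_{s_k}(t)+\overline{\ga_k}h_{-s_k}(t)=g_k\sqrt2\,h(t)\cos s_kt+g_k'\sqrt2\,h(t)\sin s_kt .
\]
The set $\{\pm s_k\}$ is $D$-separated. By \eqref{eq:gram}, the $2N$ real functions $\sqrt2\,h(t)\cos s_kt$ and $\sqrt2\,h(t)\sin s_kt$ satisfy the hypothesis of \eqref{eq:hilbert} with constant $1+\eta$. This proves \eqref{eq:onevector} for $x\in E$. Since the random operator in \eqref{eq:onevector} is real, \eqref{eq:complexification} and Fubini's theorem extend the estimate to $E_\CC$.

Let $(r_k)$ be independent of $(\ga_k)$. For fixed $(r_k)$, apply \eqref{eq:onevector} to $x=\sum_l r_lx_l$, with $\ga_k$ replaced by $\overline{r_k}\ga_k$. We have $\EE\,\overline{r_k}r_l=\delta_{kl}$ and $\EE\,r_kr_l=0$. Averaging over $(r_k)$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:onestep}
\Lnorm{\sum_k\ga_kF(s_k)x_k}\le M'\Lnorm{\sum_k r_kx_k}.
\end{equation}
Since $\ga_k$ has the law of $r_k|\ga_k|$, this can be iterated. Let $\xi_{k,n}=|\ga_{k,1}\cdots\ga_{k,n}|$, all factors being independent. Applying \eqref{eq:onestep} conditionally to the vectors $\xi_{k,n-1}F(s_k)^{n-1}x_k$ gives, by induction,
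\[
\Lnorm{\sum_k r_k\xi_{k,n}F(s_k)^nx_k}\le (M')^n\Lnorm{\sum_k r_kx_k}.
\]
Now $(\EE\,\xi_{k,n}^\al)^{1/\al}=\ka_\al^n$. Lemma~\ref{lem:type} therefore yields the required bound on each of the two half-lines.

At most two points of $u+D\ZZ$ remain. As $\ka_\al\le1$, it suffices to check that $\norm{F(s)}\le\norm\Theta$ for all $s$. This is clear if $\KK=\CC$. If $\KK=\RR$, write $h_s=a_1e_1+a_2e_2$ with real orthonormal functions $e_1,e_2$ and $|a_1|^2+|a_2|^2=1$. Then
\[
F(s)x=\EE\bigl[(a_1g_1+a_2g_2)(g_1\Theta_{e_1}+g_2\Theta_{e_2})x\bigr],
\]
and the bound follows from the Cauchy-Schwarz inequality and \eqref{eq:complexification}.
\end{proof}

\paragraph{Multiple Wiener integrals.}
The extremal semigroups rest on a law of large numbers. Let $W_1,W_2,\dots$ be independent standard $\KK$-valued Brownian motions. Let $I_n:L^2(\RR_+^n,\CC)\to L^2(\Om,\CC)$ be the linear isometry determined by
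\[
I_n(h_1\otimes\dots\otimes h_n)=\prod_{j=1}^n\int_0^\infty h_j\,dW_j,
\]
with $I_0$ the identity on $\CC$. We write $I_n^\CC$ for the same map built from complex Brownian motions. Put $\chi_k(t_1,\dots,t_n)=e^{ik(t_1+\dots+t_n)}$.

\begin{lemma}\label{lem:LLN}
Let $1\le p\le2$. For $K\in L^2(\RR_+^n,\CC)$ put
\[
\rho_N(K)=\Lnorm{\Bigl(\frac1N\sum_{k=1}^N|I_n(\chi_kK)|^p\Bigr)^{1/p}}.
\]
Then $\rho_N(K)\le\norm{K}_2$ and $\limsup_{N\to\infty}\rho_N(K)\le\norm{I_n^\CC(K)}_{L^p(\Om)}$.
\end{lemma}

\begin{proof}
Since $p\le2$, both $\rho_N$ and $\norm{I_n^\CC(\cdot)}_{L^p(\Om)}$ are seminorms dominated by $\norm{\cdot}_2$. We may therefore assume that $K$ is a linear combination of tensor products of real orthonormal functions $h_1,\dots,h_d$. Then there is a polynomial $P$ such that $I_n(\chi_kK)=P(Z_k)$ and $I_n^\CC(K)=P(Z)$, where
\[
Z_k=\Bigl(\int_0^\infty h_a(t)e^{ikt}\,dW_j(t)\Bigr)_{a\le d,\ j\le n}
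\]
and $Z$ is a standard complex Gaussian vector. Let $k$, $l$ and $|k-l|$ tend to infinity. By the Riemann-Lebesgue lemma, the Fourier transform of $h_ah_b$ tends to zero at the points $k-l$, $k+l$, $2k$ and $2l$. Hence the covariance of $(Z_k,Z_l)$, viewed as a real Gaussian vector, converges to that of two independent copies of $Z$. It follows that the uniformly bounded numbers $\EE|P(Z_k)|^p|P(Z_l)|^p$ converge to $(\EE|P(Z)|^p)^2$. As $2\le2p$, we conclude that
\[
\rho_N(K)^{2p}\le\frac1{N^2}\sum_{k,l=1}^N\EE|P(Z_k)|^p|P(Z_l)|^p\longrightarrow\bigl(\EE|P(Z)|^p\bigr)^2.\qedhere
\]
\end{proof}

\section{Main results}

We first prove the two parts of Theorem~\ref{thm:weight} and deduce Theorems 1.1a and 1.1b. After that we turn to cotype $2$.

For $F:\RR\to\cB(E_\CC)$ let $[F]$ denote the $R$-bound of the range of $F$. For compactly supported $\phi\in L^1(\RR_+)$ define
\[
F_\phi(s)x=\int_0^\infty\phi(t)e^{-ist}T(t)x\,dt,\qquad s\in\RR,\ x\in E_\CC.
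\]
Then $F_\phi F_\psi=F_{\phi*\psi}$. Minkowski's inequality and the rotation invariance of the $r_k$ give
\begin{equation}\label{eq:trivial}
[F_\phi]\le\int_0^\infty|\phi(t)|\,\norm{T(t)}\,dt.
\end{equation}
The same argument, with the contraction principle, shows that $s_R(A)\le\om_0(T)$. The next lemma is a spectral inclusion for $s_R(A)$.

\begin{lemma}\label{lem:inclusion}
If $\om:=s_R(A)>-\infty$, then $\bigl|\int_0^\infty\phi(t)e^{\om t}\,dt\bigr|\le[F_\phi]$.
\end{lemma}

\begin{proof}
For real $\la>\om$ put $R_\la(s)=R(\la+is,A)$. Then
\begin{equation}\label{eq:blowup}
(\la-\om)^{-1}\le[R_\la]<\infty.
\end{equation}
Indeed, otherwise $\delta[R_\la]<1$ for some $\delta>\la-\om$. The series $\sum_{n\ge0}(\la-\mu)^nR_\la(s)^{n+1}$ for $R(\mu+is,A)$ would then make the resolvent $R$-bounded on the strip $|\Re z-\la|\le\delta$. It would thus be $R$-bounded on $\{\Re z>\la-\delta\}$, although $\la-\delta<\om$.

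For $z=\la+is$ we have
\[
R(z,A)=e^{-zt}T(t)R(z,A)+\int_0^te^{-zu}T(u)\,du .
\]
Multiplying by $\phi(t)e^{\la t}$ and integrating gives
\[
\Bigl(\int_0^\infty\phi(t)e^{\la t}\,dt\Bigr)R_\la=F_\phi R_\la+F_{\psi_\la},\qquad
\psi_\la(u)=\int_u^\infty\phi(t)e^{\la(t-u)}\,dt.
\]
Take $R$-bounds, divide by $[R_\la]$, and let $\la\downarrow\om$. The last term disappears by \eqref{eq:trivial} and \eqref{eq:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}(1)]
We may assume that $M:=M_w(T)<\infty$. By the ideal property and monotone convergence we may also assume that $w$ is bounded. Let $\Theta x=wT(\cdot)x$, and let $h,\al,\eta,D$ and $F$ be as in Proposition~\ref{prop:powers}. Then $F=F_\phi$, where $\phi=hw$ is supported in some interval $[0,L]$.

We pass from arithmetic progressions to the whole line at the cost of a factor $n$. Choose a Schwartz function $k$ with $\int_\RR k(v)e^{-ivt}\,dv=1$ for $|t|\le L$, and put $k_n(v)=nk(nv)$. The convolution power $\phi^{*n}$ is supported in $[0,nL]$, and $F^n=F_{\phi^{*n}}$. Therefore
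\[
F(s)^n=\int_\RR k_n(v-s)F(v)^n\,dv=\int_0^D\sum_{m\in\ZZ}k_n(u+Dm-s)F(u+Dm)^n\,du .
\]
Since $|k_n(v)|\le C_1n(1+v^2)^{-1}$, we have $\sum_m|k_n(v+Dm)|\le C_2n$ for all $v\in\RR$. Lemma~\ref{lem:inclusion}, Minkowski's inequality and Proposition~\ref{prop:powers} now give, with $\om=s_R(A)$,
\[
\Bigl|\int_0^\infty\phi(t)e^{\om t}\,dt\Bigr|^n=\Bigl|\int_0^\infty\phi^{*n}(t)e^{\om t}\,dt\Bigr|\le[F^n]\le C_3\,n\Bigl(\frac{(1+\eta)M}{\ka_\al}\Bigr)^n,
\]
where $C_3$ does not depend on $n$. Take $n$-th roots and let $n\to\infty$. Then let $\eta\downarrow0$ and $\al\uparrow p(E)$. This yields
\[
\ka_{p(E)}\Bigl|\int_0^\infty h(t)w(t)e^{\om t}\,dt\Bigr|\le M,
\]
and \eqref{eq:main} follows on taking the supremum over $h$.
\end{proof}

For the converse we use left translation, with a norm that contains all iterated stochastic integrals of the orbit. The Gaussian estimate then holds by construction, and the work lies in bounding $s_R(A)$ from below.

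\begin{proof}[Proof of Theorem \ref{thm:weight}(2)]
Rescaling the weight and the semigroup, we may assume that $\om=0$ and $\norm{w}_2=1$. Put $p=p(X)$ and $\ka=\ka_p$. If $p=2$, take $E$ one-dimensional and $T(t)=I$. From now on let $p<2$.

\smallskip
\emph{Step 1: the space.} Let $\cD$ be the linear span of the functions $\varphi\otimes x$ on $\RR_+$, where $x\in X$ and $\varphi$ is the restriction of a function in $C_c^\infty(\RR)$. For a scalar or vector-valued function $f$, $n\ge0$ and $u\ge0$ put
\[
K^f_{n,u}(t_1,\dots,t_n)=w(t_1)\cdots w(t_n)\,f(u+t_1+\dots+t_n).
\]
For $f\in\cD$ define
\begin{equation}\label{eq:norm}
G_nf(u)=(I_n\otimes I_X)K^f_{n,u},\qquad
\norm{f}_E^2=\sum_{n\ge0}\ka^{-2n}\int_0^\infty\EE\norm{G_nf(u)}_X^2\,du.
\end{equation}
Fix $b>0$ with $\norm{we^{-b\cdot}}_2<\ka$. For scalar $\varphi$ we have
\begin{equation}\label{eq:dominate}
\norm{K^\varphi_{n,u}}_2\le\norm{e^{b\cdot}\varphi}_\infty\,e^{-bu}\,\norm{we^{-b\cdot}}_2^n ,
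\end{equation}
so the norm \eqref{eq:norm} is finite. Let $E$ be the completion of $\cD$. The map $f\mapsto(\ka^{-n}G_nf)_{n\ge0}$ identifies $E$ with a closed subspace of $L^2(\RR_+;\ell^2(L^2(\Om,X)))$. Taking $\Om$ to be a standard probability space, the latter is isometric to $L^2(0,1;X)$.

Put $T(t)f=f(\cdot+t)$. Since $G_nT(t)f(u)=G_nf(u+t)$, this extends to $E$ as the restriction of the left translation semigroup to an invariant subspace. It is therefore a strongly continuous contraction semigroup. By \eqref{eq:dominate}, $\cD\subseteq D(A)$ and $Af=f'$ for $f\in\cD$.

\smallskip
\emph{Step 2: $M_w(T)\le\ka$.} For fixed $x$, the closed span in $E$ of the functions $\varphi\otimes x$ is an invariant Hilbert subspace, and the weighted orbits in it are square integrable. By linearity $wT(\cdot)f\in\ga(\RR_+,E)$ for all $f\in\cD$. Integrate this function against a further independent Brownian motion $W_0$. Applying $G_n$ to the integral produces $G_{n+1}f$, with $W_0$ in the place of $W_{n+1}$. Hence
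\[
\norm{wT(\cdot)f}_{\ga(\RR_+,E)}^2=\sum_{n\ge0}\ka^{-2n}\int_0^\infty\EE\norm{G_{n+1}f(u)}_X^2\,du\le\ka^2\norm{f}_E^2 .
\]
By density, membership in $\ga(\RR_+,E)$ and the estimate extend to all $f\in E$.

\smallskip
\emph{Step 3: test vectors.} If $X$ is real, Fubini's theorem shows that the norm of $E_\CC$ is given by \eqref{eq:norm} with $X_\CC$ in place of $X$ and with the same Brownian motions. So in both cases we may use complex-valued functions.

By the Maurey-Pisier theorem \cite{MP}, applied to $X$ as a real space, for each $N$ there are $x_1,\dots,x_N\in X$ with $\norm{c}_{\ell^p}\le\norm{\sum_k c_kx_k}\le2\norm{c}_{\ell^p}$ for all $c\in\RR^N$. The triangle inequality and the contraction principle give
\begin{equation}\label{eq:lp}
\Bigl\|\sum_k c_kx_k\Bigr\|\le4\norm{c}_{\ell^p}\quad(c\in\CC^N),\qquad \Lnorm{\sum_k r_kx_k}\ge\tfrac12N^{1/p}.
\end{equation}
Fix $a>0$. For $\psi\in C_c^\infty(\RR)$ write $\psi(u)=\int_\RR\widehat\psi(\xi)e^{i\xi u}\,d\xi$, and put
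\[
\varphi(u)=e^{-au}\psi(u),\qquad f_k^\psi(u)=e^{iku}\varphi(u)x_k,\qquad
\sigma_N(\psi)=N^{-1/p}\Bigl\|\sum_{k=1}^Nr_kf_k^\psi\Bigr\|_{L^2(\Om,E_\CC)}.
\]
We claim that there is a constant $C_a$, independent of $\psi$, such that
\begin{equation}\label{eq:twosided}
\tfrac12\norm{e^{-a\cdot}\psi}_{L^2(\RR_+)}\le\sigma_N(\psi),\qquad
\limsup_{N\to\infty}\sigma_N(\psi)\le C_a\norm{\widehat\psi}_1 .
\end{equation}
The first inequality follows from \eqref{eq:lp} by keeping only the term $n=0$ in \eqref{eq:norm}. For the second, note that $G_nf_k^\psi(u)=e^{iku}I_n(\chi_kK^\varphi_{n,u})x_k$. Thus \eqref{eq:lp} gives
\[
\sigma_N(\psi)^2\le16\sum_{n\ge0}\ka^{-2n}\int_0^\infty\rho_N(K^\varphi_{n,u})^2\,du .
\]
By Lemma~\ref{lem:LLN} and \eqref{eq:dominate}, the reverse Fatou lemma applies, and
\[
\limsup_{N\to\infty}\sigma_N(\psi)^2\le16\sum_{n\ge0}\ka^{-2n}\int_0^\infty\norm{I_n^\CC(K^\varphi_{n,u})}_{L^p(\Om)}^2\,du.
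\]
The kernel is a superposition of tensor powers:
\[
K^\varphi_{n,u}=\int_\RR\widehat\psi(\xi)\,e^{(i\xi-a)u}\bigl(we^{(i\xi-a)\cdot}\bigr)^{\otimes n}\,d\xi .
\]
The map $I_n^\CC$ sends each of these powers to a product of $n$ independent complex Gaussian variables, each of $L^2$-norm $\theta:=\norm{we^{-a\cdot}}_2<1$. Such a product has $L^p$-norm $(\ka\theta)^n$. Consequently,
\[
\norm{I_n^\CC(K^\varphi_{n,u})}_{L^p(\Om)}\le\norm{\widehat\psi}_1\,e^{-au}(\ka\theta)^n,
\]
and \eqref{eq:twosided} holds with $C_a^2=8/(a(1-\theta^2))$.

\smallskip
\emph{Step 4: $s_R(A)\ge0$.} Suppose that $s_R(A)<-a<0$, and let $C$ be the $R$-bound of the resolvent on the line $\Re\la=-a$. Since $(ik-a-A)f_k^\psi=-f_k^{\psi'}$, we have $\sigma_N(\psi)\le C\sigma_N(\psi')$. By \eqref{eq:twosided},
\[
\tfrac12\norm{e^{-a\cdot}\psi}_{L^2(\RR_+)}\le CC_a\norm{\widehat{\psi'}}_1,\qquad\psi\in C_c^\infty(\RR).
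\]
Take $\psi$ with $\psi(0)=1$, replace it by $\psi(\cdot/L)$, and let $L\to\infty$. The left-hand side tends to $(8a)^{-1/2}$ and the right-hand side is $O(1/L)$, a contradiction.

\smallskip
As $T$ is contractive, we have shown that $s_R(A)=\om_0(T)=0$. The space $L^2(0,1;X)$ has the same types as $X$, so $p(E)\ge p$. Part (1) and Step 2 now give $\ka\le\ka_{p(E)}\le M_w(T)\le\ka$. Hence equality holds throughout, and $p(E)=p$.
\end{proof}

To return from resolvents to orbits we use the following result of van Neerven and Weis \cite{NW2}. We recall the argument.

\begin{proposition}\label{prop:NW}
Let $B\in\cB(H,E)$ satisfy $T(\cdot)B\in\ga((0,\delta),H,E)$ for some $\delta>0$. If $s_R(A)<-\eps$, then $e^{\eps\cdot}T(\cdot)B\in\ga(\RR_+,H,E)$.
\end{proposition}

\begin{proof}
We may assume that the scalars are complex. Fix $s_R(A)<a<-\eps$ and $\mu>\max\{a,\om_0(T)\}$. By the semigroup law, $T(\cdot)B$ is $\ga$-radonifying on bounded intervals and $e^{-\mu\cdot}T(\cdot)B\in\ga(\RR_+,H,E)$. Plancherel's theorem gives $R(\mu+i\cdot,A)B\in\ga(\RR,H,E)$. For $a\le c\le\mu$ we have
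\[
R(c+is,A)B=\bigl(I+(\mu-c)R(c+is,A)\bigr)R(\mu+is,A)B .
\]
By the Kalton-Weis multiplier theorem \cite[Theorem 9.5.1]{HNVW}, a strongly measurable multiplier with $R$-bounded range maps $\ga$ into $\as$, with norm at most its $R$-bound. So these functions are bounded in $\as(\RR,H,E)$, uniformly in $c$. In particular, for each $x^*\in E^*$ the function $\la\mapsto x^*\circ R(\la,A)B$ belongs to the Hardy space $H^2$ of $\{\Re\la>a\}$. By the Paley-Wiener theorem and uniqueness of Laplace transforms, $e^{-a\cdot}x^*\circ T(\cdot)B$ is square integrable, with Fourier transform $x^*\circ R(a+i\cdot,A)B$. Using Plancherel's theorem again, $e^{-a\cdot}T(\cdot)B\in\as(\RR_+,H,E)$. The $\ga$-norm of $e^{\eps\cdot}T(\cdot)B$ on $(n,n+1)$ is therefore $O(e^{(a+\eps)n})$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorems 1.1a and 1.1b]
Under \eqref{eq:M}, Theorem~\ref{thm:weight}(1) with $w=1$ gives $s_R(A)\le-\eps_*$. Proposition~\ref{prop:NW} then proves the first assertion of Theorem 1.1a.

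By \cite{NW1,NW2}, $\SCP AB$ has a solution if and only if $T(\cdot)B$ is $\ga$-radonifying on bounded intervals, and an invariant measure if and only if it is $\ga$-radonifying on $\RR_+$. Moreover, $\EE\norm{U_x(t)}^2=\norm{T(\cdot)x}_{\ga((0,t),E)}^2$. Thus \eqref{eq:finite} says that $M_w(T)<\ka_{p(E)}\norm{we^{-\eps\cdot}}_2$ for $w=\one_{(0,t)}$. By \eqref{eq:main} we get $s_R(A)<-\eps$, and Proposition~\ref{prop:NW} proves the first assertion of Theorem 1.1b.

For optimality, use Theorem~\ref{thm:weight}(2) with $w=1$ and $\om=-\ka_{p(X)}^2/(2M^2)$, respectively with $w=\one_{(0,t)}$, $\om=-\eps$ and $X=\ell^p$. In either case the functions $e^{-\om\cdot}T(\cdot)x$ cannot all belong to $\ga(\RR_+,E)$, because the left-hand side of \eqref{eq:main} is infinite for the weight $e^{-\om\cdot}$.
\end{proof}

\begin{remark}\label{rem:weights}
If $w\notin L^2(\RR_+)$ and $M_w(T)<\infty$, then $s_R(A)<0$ by \eqref{eq:main}. The semigroup $T(t)=I$ shows that no $w\in L^2(\RR_+)$ has this property. Suppose in addition that $w$ is bounded away from zero on some interval $(0,\delta)$. Then $x\mapsto T(\cdot)x$ is bounded from $E$ to $\as((0,\delta),E)$. It takes values in $\ga((0,\delta),E)$, because $D(A)$ is dense and $C^1$-functions on compact intervals are $\ga$-radonifying. By Proposition~\ref{prop:NW}, $e^{\eps\cdot}T(\cdot)x\in\ga(\RR_+,E)$ for all $x\in E$ and $\eps<-s_R(A)$. In particular, $\ga$ may be replaced by $\as$ in the hypothesis of Theorem 1.1a.
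\end{remark}

\begin{remark}
If $p(E)=2$, the semigroups $e^{\om t}I$ show that the constant is optimal on $E$ itself. For $p<2$, optimality has been proved within the class of closed subspaces of $L^2(0,1;X)$, for each $X$ with $p(X)=p$. We do not determine the best constant on a single prescribed space, such as $L^p$ with its usual norm.
\end{remark}

\paragraph{The role of cotype $2$.}
The semigroup constructed below is a vector-valued variant of the example in \cite{Arendt,GN}.

\begin{proof}[Proof of Theorem \ref{thm:cotype}]
(1)$\Rightarrow$(2),(3): Closed subspaces of $L^2(0,1;X)$ inherit cotype $2$, and for a space $E$ of cotype $2$ one has $\norm{\cdot}_{L^2(\RR_+,E)}\le C\norm{\cdot}_{\ga(\RR_+,E)}$ \cite[Chapter 9]{HNVW}. So (2) follows from the Datko-Pazy theorem. In (3), the orbits are square integrable uniformly in $s$, and Datko's theorem \cite{Datko2} gives $\norm{S(t,s)}\le Ce^{-\delta(t-s)}$ for some $\delta>0$. Hence
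\[
\norm{S(\cdot,s)x}_{\ga((s+n,s+n+1),X)}\le M\norm{S(s+n,s)x}\le MCe^{-\delta n}\norm{x},
\]
and every $0<\eps<\delta$ is admissible.

\smallskip
(2)$\Rightarrow$(1): Suppose that $X$ does not have cotype $2$. We may assume that it has finite cotype. Indeed, otherwise $X$ contains the spaces $\ell^\infty_n$ uniformly \cite{MP,HNVW}. Then $\ell^2(X)$ has a subspace $X_1$ isomorphic to $(\bigoplus_n\ell^4_n)_{\ell^2}$, which has cotype $4$ but not cotype $2$, and $L^2(0,1;X_1)$ embeds in $L^2(0,1;X)$.

Let $Y=\ga(L^2(\RR),X)$, a space of finite cotype. We first show that
\begin{equation}\label{eq:translation}
\norm{t\mapsto F(\cdot+t)}_{\ga((0,1),Y)}\le C\norm{F}_Y,\qquad F\in L^2(\RR)\otimes X.
\end{equation}
For this we may complexify. The unitary Fourier transform is an isometry of $Y$ and turns $F(\cdot+t)$ into $e^{it\xi}\widehat F(\xi)$. Write $\xi=2\pi k+\vartheta(\xi)$ with $k\in\ZZ$ and $0\le\vartheta<2\pi$, and put $y_{j,k}=\vartheta^j\one_{[2\pi k,2\pi(k+1))}\widehat F$. Then
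\[
e^{it\xi}\widehat F=\sum_{j\ge0}\frac{(it)^j}{j!}\sum_{k\in\ZZ}e^{2\pi ikt}y_{j,k}.
\]
The functions $e^{2\pi ikt}$ are orthonormal on $(0,1)$, and in spaces of finite cotype Gaussian sums are dominated by Rademacher sums. So the left-hand side of \eqref{eq:translation} is at most
\[
\sum_{j\ge0}\frac1{j!}\Lnorm{\sum_k\ga_ky_{j,k}}\le C\sum_{j\ge0}\frac1{j!}\Lnorm{\sum_k r_ky_{j,k}}
=C\sum_{j\ge0}\frac{\norm{\vartheta^j\widehat F}_Y}{j!}\le Ce^{2\pi}\norm{F}_Y .
\]

For a compactly supported step function $f:\RR_+\to X$ put $F(u)=e^uf(u)$, extended by zero to $\RR$. Let $E$ be the completion of these step functions under
\[
\norm{f}_E^2=\norm{f}_{L^2(\RR_+,X)}^2+\norm{F}_Y^2 .
\]
This is a closed subspace of $L^2(\RR_+,X)\oplus_2Y$, and hence of $L^2(0,1;X)$. Left translation extends to a strongly continuous contraction semigroup $T$ on $E$. By Fubini's theorem and the ideal property, the first component of the orbit of $f$ satisfies
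\[
\norm{t\mapsto f(\cdot+t)}_{\ga(\RR_+,L^2(\RR_+,X))}^2=\int_0^\infty\norm{f}_{\ga((u,\infty),X)}^2\,du\le\int_0^\infty e^{-2u}\norm{F}_Y^2\,du .
\]
The second component is $t\mapsto e^{-t}\one_{\RR_+}F(\cdot+t)$. By \eqref{eq:translation}, its $\ga$-norm on $(n,n+1)$ is at most $Ce^{-n}\norm{F}_Y$. Summing over $n$ and using density, we obtain \eqref{eq:M}.

Let $t\ge0$ and $\delta>0$. Since $X$ fails cotype $2$, which is equivalent to Gaussian cotype $2$, there are $x_1,\dots,x_N$ with $\sum_k\norm{x_k}^2=1$ and $\norm{\sum_k g_kx_k}_{L^2(\Om)}\le\delta$. Divide $[t,t+1)$ into $N$ equal intervals. Let $f=\sqrt N x_k$ on the $k$-th of them, and $f=0$ elsewhere. Then $\norm{f}_E^2\le1+e^{2t+2}\delta^2$ and $\norm{T(t)f}_E\ge1$. Thus $\norm{T(t)}=1$ for all $t$, and (2) fails.

\smallskip
(3)$\Rightarrow$(1): Suppose again that $X$ does not have cotype $2$. In particular it is infinite-dimensional. For $n=1,2,\dots$ in turn, list a finite block of nonzero vectors whose squared norms add up to $1$ and whose Gaussian sum has norm at most $2^{-n}$, followed by one vector of norm $n^{-2}$. Between any two neighbours in this list insert a nonzero multiple of a unit vector at distance $1$ from their span, in such a way that the inserted vectors have summable norms. Call the resulting sequence $(y_k)_{k\ge1}$. The series $\sum_k g_ky_k$ converges in $L^2(\Om,X)$.

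Put $v_k=y_k/\norm{y_k}$, and divide $\RR_+$ into consecutive intervals $J_k$ of length $\norm{y_k}^2$. Then $v:=\sum_k\one_{J_k}v_k$ belongs to $\ga(\RR_+,X)$. For $k\ge2$, one of $v_{k-1},v_k$ is at distance $1$ from the span of the other, so $|c+d|\le3\norm{cv_{k-1}+dv_k}$ for all scalars $c,d$. By the Hahn-Banach theorem there are functionals $v_k^*$ with
\[
\norm{v_k^*}\le3,\qquad\langle v_k,v_k^*\rangle=1,\qquad\langle v_{k-1},v_k^*\rangle=1\quad(k\ge2).
\]
The projections $Q_k=\langle\cdot,v_k^*\rangle v_k$ satisfy $Q_kQ_{k-1}\cdots Q_j=\langle\cdot,v_j^*\rangle v_k$, so all these products have norm at most $3$.

Let $S$ be the evolution family whose generator equals $-b_k(I-Q_k)$ on $J_k$, where $b_k>0$ will be chosen shortly. For $s\le t$ in the closure of $J_k$,
\[
S(t,s)=Q_k+e^{-b_k(t-s)}(I-Q_k).
\]
This is a convex combination of $Q_k$ and $I$, so its norm is at most $3$. The propagator across all of $J_k$ is $V_k=Q_k+\Delta_k$, with $\norm{\Delta_k}\le4e^{-b_k|J_k|}$. In the expansion of $V_k\cdots V_j$, a term with $m$ factors $\Delta_i$ contains at most $m+1$ runs of consecutive projections. We can therefore choose the $b_k$ so large that $\sum_k b_k^{-1/2}<\infty$ and, for all $j\le k$,
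\begin{equation}\label{eq:products}
\norm{V_k\cdots V_j-Q_k\cdots Q_j}\le3\Bigl(\prod_{i\ge1}(1+3\norm{\Delta_i})-1\Bigr)\le\frac16 .
\end{equation}
It follows that $\norm{S(t,s)}\le30$ for all $t\ge s\ge0$.

Fix $s$ and $x$. If $J_k\cap[s,\infty)$ is nonempty, let $\tau_k$ be its left endpoint and put $z_k=S(\tau_k,s)x$. On this interval,
\[
S(t,s)x=\langle z_k,v_k^*\rangle v_k+e^{-b_k(t-\tau_k)}(I-Q_k)z_k .
\]
The first terms together form the product of $v$ with a scalar function bounded by $90\norm{x}$. The second term has $\ga$-norm at most $120\norm{x}(2b_k)^{-1/2}$, which is summable. Thus $S$ satisfies the hypothesis of (3).

On $J_k$, $k\ge2$, the function $\langle S(\cdot,0)v_1,v_k^*\rangle$ is constant and equal to $\langle V_{k-1}\cdots V_1v_1,v_k^*\rangle$. By \eqref{eq:products} this number has modulus at least $1/2$. If $y_k$ is the vector of norm $n^{-2}$ that follows the $n$-th block, then $J_k\subseteq[n,\infty)$. So for every $\eps>0$,
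\[
\norm{e^{\eps\cdot}S(\cdot,0)v_1}_{\ga(J_k,X)}\ge\tfrac16\,e^{\eps n}n^{-2}.
\]
This is unbounded in $n$, and (3) fails.
\end{proof}

\begin{example}\label{ex:Lq}
Let $2<q<\infty$, and let $T$ be left translation on $E=L^q(\RR_+)\cap L^2(\RR_+,e^{2u}du)$, with the maximum of the two norms. Up to rescaling and a change of variables this is Arendt's semigroup. Testing on $\one_{[t,t+\delta]}$ and letting $\delta\downarrow0$ shows that $\norm{T(t)}=1$. The square function of the orbit of $f$ is $\Phi(u)=(\int_u^\infty|f(t)|^2\,dt)^{1/2}$. It satisfies
\[
\Phi(u)\le e^{-u}\norm{f}_E,\qquad\int_0^\infty\Phi(u)^2e^{2u}\,du\le\tfrac12\norm{f}_E^2 .
\]
Since $\ga$-norms in $L^q$ and $L^2$ are equivalent to square function norms, \eqref{eq:M} holds.

With $c=2/(q-2)$, the map $f\mapsto e^{-c\,\cdot}f$ is an isometry of $E$ onto $L^q(\mu)\cap L^2(\mu)$, where $d\mu=e^{qcu}\,du$. A change of variables identifies this space with $L^q(\RR_+)\cap L^2(\RR_+)$. By a theorem of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} (see also \cite[Section 2.f]{LT}), the latter is isomorphic to $L^q(0,1)$. Hence $L^q(0,1)$ carries a bounded semigroup which satisfies \eqref{eq:M} and is not uniformly exponentially stable. By Theorem~\ref{thm:cotype}, no such semigroup exists for $1\le q\le2$.
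\end{example}

\begin{thebibliography}{99}

\bibitem{Arendt} W. Arendt, \emph{Spectrum and growth of positive semigroups}, in: Evolution Equations (Baton Rouge, LA, 1992), Lecture Notes in Pure and Appl. Math. 168, Dekker, New York, 1995, 21--28.

\bibitem{Datko} R. Datko, \emph{Extending a theorem of A.~M. Liapunov to Hilbert space}, J. Math. Anal. Appl. \textbf{32} (1970), 610--616.

\bibitem{Datko2} R. Datko, \emph{Uniform asymptotic stability of evolutionary processes in a Banach space}, SIAM J. Math. Anal. \textbf{3} (1972), 428--445.

\bibitem{GN} O. van Gaans and J. van Neerven, \emph{Invariant measures for stochastic Cauchy problems with asymptotically unstable drift semigroup}, Electron. Commun. Probab. \textbf{11} (2006), 24--34.

\bibitem{HNV} B. Haak, J. van Neerven and M. Veraar, \emph{A stochastic Datko-Pazy theorem}, J. Math. Anal. Appl. \textbf{329} (2007), 1230--1239; arXiv:math/0602427.

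\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Vol. II: Probabilistic Methods and Operator Theory}, Springer, Cham, 2017.

\bibitem{JMST} W.~B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no. 217.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, Berlin, 1979.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{Nbook} J. van Neerven, \emph{The Asymptotic Behaviour of Semigroups of Linear Operators}, Birkh\"auser, Basel, 1996.

\bibitem{N09} J. van Neerven, \emph{Asymptotic behaviour of $C_0$-semigroups and $\gamma$-boundedness of the resolvent}, J. Math. Anal. Appl. \textbf{358} (2009), 380--388.

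\bibitem{NW1} J. van Neerven and L. Weis, \emph{Stochastic integration of functions with values in a Banach space}, Studia Math. \textbf{166} (2005), 131--170.

\bibitem{NW2} J. van Neerven and L. Weis, \emph{Invariant measures for the linear stochastic Cauchy problem and $R$-boundedness of the resolvent}, J. Evol. Equ. \textbf{6} (2006), 205--228.

\bibitem{PSV} L. Paunonen, D. Seifert and N. Vanspranghe, \emph{A non-uniform Datko-Pazy theorem for bounded operator semigroups}, arXiv:2409.12764.

\bibitem{Pazy} A. Pazy, \emph{On the applicability of Lyapunov's theorem in Hilbert space}, SIAM J. Math. Anal. \textbf{3} (1972), 291--294.

\bibitem{RV} J. Rozendaal and M. Veraar, \emph{Stability theory for semigroups using $(L^p,L^q)$ Fourier multipliers}, J. Funct. Anal. \textbf{275} (2018), 2845--2894.

\end{thebibliography}

\end{document}
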